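\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[The Largest Gap Between Zeros]{The Largest Gap Between Zeros of Orthogonal Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be a weight on $[-1,1]$ and let $\cos\theta_k$ be the zeros of its $n$-th orthogonal polynomial. Erd\H{o}s and Tur\'an proved in 1940 that $\theta_{k+1}-\theta_k=O(\log n/n)$ if $w$ and $1/w$ are integrable. We show that the logarithm cannot be removed, and we find the sharp form of their theorem: under a bound on $\int w\int 1/w$, the largest possible gap is $\frac4n\log\frac{n}{\log n}+O(\frac1n)$.

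More generally, we solve the problem to this accuracy under the conditions $w\in L^p$, $1/w\in L^q$, both on the whole interval and in its interior. Then we find the best possible bound for a fixed weight. Finally, by inserting clusters of approximate point masses, we construct a weight which attains the leading constant along the full sequence of degrees.
\end{abstract}
\maketitle

\section{Introduction}

Let $w$ be a weight on $[-1,1]$, that is, a nonnegative integrable function with positive integral. Let $P_n(x,w)$ be the monic polynomial of degree $n$ which is orthogonal in $L^2(w\,dx)$ to all polynomials of lower degree. Its zeros are simple and lie in $(-1,1)$. We write them as $x_k=\cos\theta_k$, where
\begin{equation}
0<\theta_1<\theta_2<\dots<\theta_n<\pi .
\end{equation}
An open subinterval of $[0,\pi]$ that contains no $\theta_k$ will be called a \emph{gap}. For an interval $I\subset[0,\pi]$, we denote by $\Delta_n(w,I)$ the length of the longest gap contained in $I$, and we put $\Delta_n(w)=\Delta_n(w,[0,\pi])$. For the Chebyshev weight, $\Delta_n=\pi/n$ when $n\ge2$.

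We shall use three standard facts. The first is Gauss quadrature: there are numbers $\lambda_k>0$ such that
\begin{equation}\label{gauss}
\int_{-1}^1 Pw\,dx=\sum_{k=1}^n\lambda_kP(x_k)\qquad\text{if }\deg P\le 2n-1 .
\end{equation}
The second is that $P_n(x,w)$ depends only on the moments of $w$ of order at most $2n-1$, and does so continuously. In particular, $\Delta_n(w,I)$ is a continuous function of $w\in L^1$. The third is that an open interval on which $w$ vanishes contains at most one zero of $P_n(x,w)$. All of this can be found in Chapters II and III of \cite{szego}.

We write $\|f\|_p=(\frac12\int_{-1}^1|f|^p\,dx)^{1/p}$ for $0<p<\infty$, and $\|f\|_\infty$ for the essential supremum. By Jensen's inequality, for $0<q\le\infty$ and any set $T\subset[-1,1]$ of measure $|T|>0$,
\begin{equation}\label{jensen}
\int_Tw\,dx\ \ge\ 2^{-1/q}\,\frac{|T|^{1+1/q}}{\|\mathbf 1_T/w\|_q}.
\end{equation}
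Functions of $x$ will often be regarded as functions of $\theta$ through $x=\cos\theta$. Replacing $w(x)$ by $w(-x)$ reflects the gaps about $\pi/2$.

\section{Results}

Throughout the paper we fix $1\le p\le\infty$ and $0<q\le\infty$, not both infinite, and a number $M>1$. We put
\begin{equation}
\kappa=\frac1p+\frac1q .
\end{equation}

\textbf{Definition} The class $\W_M$ consists of the weights $w$ such that $\|w\|_p\|1/w\|_q\le M$.
\smallskip

The product of these norms is at least $1$, with equality only for constant weights. This is why we take $M>1$.
\smallskip

\textbf{Definition} An interval $I$ is \emph{admissible} if $I=[0,\pi]$ or if $I$ is a compact subinterval of $(0,\pi)$ of positive length. In the first case we put
\begin{equation}\label{lam1}
\Lambda_n(I)=2\kappa\log n+\Big(\frac12-\frac5{2p}-\frac2q\Big)\log\log n ,
\end{equation}
and in the second case we put
\begin{equation}\label{lam2}
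\Lambda_n(I)=\kappa\log n+\Big(\frac12-\frac1{p}-\frac1{2q}\Big)\log\log n .
\end{equation}

We prove three theorems. The first determines the largest possible gap up to a bounded multiple of the average spacing.

\begin{theorem}\label{thm1}
For every admissible $I$, as $n\to\infty$,
\begin{equation}
\sup_{w\in\W_M}n\Delta_n(w,I)=\Lambda_n(I)+O(1).
\end{equation}
In particular,
\begin{align}
\sup_{w\in\W_M}\Delta_n(w)&=\frac4n\log\frac n{\log n}+O\Big(\frac1n\Big)&&\text{if }p=q=1,\label{et}\\
\sup_{w\in\W_M}\Delta_n(w)&=\frac2n\log\frac n{\log n}+O\Big(\frac1n\Big)&&\text{if }p=1,\ q=\infty.\label{st}
\end{align}
\end{theorem}

The extremal weights in Theorem \ref{thm1} depend on $n$. The second theorem says exactly how much is gained by keeping the weight fixed.

\begin{theorem}\label{thm2}
(1) For every $w\in\W_M$ and every admissible $I$,
\begin{equation}
\lim_{n\to\infty}\big(n\Delta_n(w,I)-\Lambda_n(I)\big)=-\infty .
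\end{equation}

(2) Let $\eta_n\to\infty$. There is a weight $w\in\W_M$ such that, for every admissible $I$,
\begin{equation}
n\Delta_n(w,I)\ge\Lambda_n(I)-\eta_n\qquad\text{for infinitely many }n.
\end{equation}
\end{theorem}

The third theorem shows that the leading constant cannot be lowered by passing to a subsequence of degrees.

\begin{theorem}\label{thm3}
For every admissible $I$ there is a weight $w\in\W_M$ such that
\begin{equation}
\lim_{n\to\infty}\frac{n\Delta_n(w,I)}{\log n}=
\begin{cases}2\kappa&\text{if }I=[0,\pi],\\ \kappa&\text{otherwise.}\end{cases}
\end{equation}
\end{theorem}

\medskip

The problem goes back to Erd\H{o}s and Tur\'an \cite{erdosturan}, who proved that
\begin{equation}\label{classical}
\Delta_n(w)\le C\,\frac{\log n}{n}
\end{equation}
if $w$ and $1/w$ are integrable. This is the setting of \eqref{et}. The version for weights bounded away from zero, which is the setting of \eqref{st}, is Theorem 6.11.1 in Szeg\H{o}'s book \cite{szego}. Erd\H{o}s and Tur\'an also showed that the logarithm may be dropped if $w(x)\sqrt{1-x^2}$ lies between two positive constants. Further upper bounds on the spacing are due to Nevai \cite{nevai} and Last--Simon \cite{lastsimon}, and to Golinskii \cite{golinskii} on the unit circle.

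Later work has removed the logarithm under additional regularity, or at typical points. Mastroianni--Totik \cite{mt} proved that the spacing is of order $1/n$ for doubling weights, and Varga \cite{varga} localized their theorem. Levin--Lubinsky \cite{ll} obtained the exact asymptotic spacing where the weight is positive and continuous. By a theorem of Totik \cite{totik}, for $w\in\W_M$ the spacing near almost every point is $(\pi+o(1))/n$. Very general local conditions for equal spacing at a given point were found by Eichinger--Luki\'c--Simanek \cite{els} and Eichinger--Luki\'c--Woracek \cite{elw}. These results do not decide whether \eqref{classical} can be improved under its original hypotheses. We know of no earlier proof that the logarithm is necessary there, and of no earlier determination of the best constant.

Theorems \ref{thm1} and \ref{thm2} have the same form as the solution by Aptekarev--Denisov--Tulyakov \cite{adt} of Steklov's problem, which concerns the size of the polynomials. The idea of building extremal weights out of concentrated masses, and of superposing such constructions over a sparse sequence of degrees, was used for that problem by Rakhmanov \cite{rakhmanov}.
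\medskip

Here is the mechanism behind the theorems. Consider the interval $(\vp-r,\vp+r)$, where $r<\vp\le\pi/2$, and put $L=2nr$. A trigonometric polynomial of degree $2n$ can be about $e^L$ times larger inside this interval than outside, on a peak of width $r/\sqrt L$. The interval can be a gap when the mass around it exceeds the mass under the peak by this factor. Since the interval has length about $\vp r$ in the variable $x$, the largest ratio of the two masses allowed in $\W_M$ is of order
\begin{equation}\label{xi}
\Xi=(\vp r)^{-\kappa}L^{(1+1/q)/2}.
\end{equation}
This favors small $\vp$. However, once $\vp$ is less than $r\sqrt L$, the mirror image of the gap at $-\vp$ allows polynomials to grow faster, and nothing more is gained. If $L/\log n$ stays between two positive constants, substituting $r=L/2n$ gives
\begin{equation}\label{xilam}
\log\Xi=\Lambda_n(I)+O(1)
\end{equation}
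in each of two cases: $I=[0,\pi]$ and $\vp=r\sqrt L$; or $I\subset(0,\pi)$ and $\vp$ is bounded away from $0$.

For the upper bound we follow the classical plan of applying \eqref{gauss} to a polynomial with a high peak in the gap. We take a polynomial of the kind introduced by Akhiezer \cite{akhiezer} and Widom \cite{widom}. For the lower bound we prove a weighted inequality of Remez type (see \cite{erdelyi} for such inequalities).

The remaining obstacle is that even an interval without mass may contain one zero, which can cut the gap in half. For a single degree we move this zero to the edge by a rational change of the weight. For all degrees at once we use two gaps separated by approximate point masses, and show that only one of the two can be spoiled.

Below, $c$ and $C$ are positive constants which may change from line to line. They may depend on $p$, $q$ and other fixed parameters, but not on $n$, $r$ or $\vp$.

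\section{Proof of Theorem \ref{thm1}}\label{sec1}

In this section $0<r<\vp\le\pi/2$, $L=2nr$ and $t=\theta-\vp$. For $R>0$ let
\[
\Omega_R=\C\setminus\{y\in\R:|y|\ge R\},\qquad s_R(z)=\sqrt{R^2-z^2},
\]
with the principal branch of the root. Then $\re s_R>0$ in $\Omega_R$, the boundary values of $s_R$ are purely imaginary, and $\re s_R(z)$ differs from $|\im z|$ by at most $R$.

\subsection{Upper Bound}

Let $E=[-1,\cos(\vp+r)]\cup[\cos(\vp-r),1]$. Let $g(\cdot,\xi)$ be the Green function of $\overline\C\setminus E$ with pole at $\xi$, and write $g=g(\cdot,\infty)$.

\begin{lemma}\label{green}
For $|t|\le r/2$,
\begin{equation}
g(\cos(\vp+t))\ge\sqrt{r^2-t^2}+c\,r^3/\vp^2 .
\end{equation}
\end{lemma}

\begin{proof}
The function $G(z)=g(\cos(\vp+z))$ is nonnegative and continuous on $\C$, harmonic in $\Omega_r$, and equal to $|\im z|+O(1)$. Hence $G-\re s_r$ is a bounded harmonic function in $\Omega_r$, and
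\begin{equation}\label{Grep}
G(t)=\sqrt{r^2-t^2}+\int G\,d\omega_t,\qquad -r<t<r,
\end{equation}
where $\omega_t$ is the harmonic measure of $\Omega_r$ at $t$. In particular $G(t)\ge r/2$ for $|t|\le r/2$. Since $G(-2\vp-t)=G(t)$, we also have $G\ge r/2$ on the interval $Y=[-2\vp-r/2,-2\vp+r/2]\subset\partial\Omega_r$.

The map $z\mapsto r/z$ carries $\omega_0$ to the arcsine distribution, so $\omega_0$ has density $r/(\pi|y|\sqrt{y^2-r^2})$. Thus $\omega_0(Y)\ge cr^2/\vp^2$. By Harnack's inequality, $\omega_t(Y)\ge\omega_0(Y)/3$ for $|t|\le r/2$. Now use \eqref{Grep} again.
\end{proof}

\begin{lemma}\label{akh}
For each integer $m\ge1$ there is a real polynomial $Q$ of degree at most $m+1$ such that, with absolute constants,
\begin{align}
|Q(\cos\theta)|&\le C(1+|t|/r)^2&&\text{if }0\le\theta\le\pi,\ |t|\ge r,\label{Qup}\\
|Q(\cos\theta)|&\ge c\,e^{mg(\cos\theta)}&&\text{if }|t|\le r/2.\label{Qlow}
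\end{align}
\end{lemma}

\begin{proof}
Let $\omega(\xi)$ be the harmonic measure at $\xi$ of the right component of $E$. As $\xi$ moves from $1$ through $\infty$ to $-1$ along the extended real line, $\omega(\xi)$ varies continuously from $1$ to $0$. Choose $\xi$ on this arc so that $m\omega(\infty)+\omega(\xi)\in\Z$. Put $U=mg+g(\cdot,\xi)$, where $g(\cdot,\pm1)=0$.

All periods of the harmonic conjugate of $U$ are multiples of $2\pi$. So there is a meromorphic function $u$ on $\overline\C\setminus E$ with $|u|=e^U$, and we may normalize it so that $u(\bar z)=\overline{u(z)}$. Since $|u|\to1$ at $E$, the reflection principle shows that $u+1/u$ is a rational function. It is bounded by $2$ on $E$, and its poles are those of $u$. Between the components of $E$ the function $u$ is real, so $|u+1/u|\ge e^{mg}$ there. Let $x_0=\cos\vp$ and
\[
Q(x)=\Big(u(x)+\frac1{u(x)}\Big)\frac{x-\xi}{x_0-\xi},
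\]
where the last factor is $1$ if $\xi=\infty$. This is a polynomial of degree at most $m+1$.

The modulus of the last factor is at most $1+|x-x_0|/(1-x_0)$. As $|x-x_0|\le|t|(\vp+|t|)$ and $1-x_0\ge\vp^2/3$, we get \eqref{Qup}. If $|t|\le r/2$, then $\vp/2\le\theta\le3\pi/4$. The last factor is monotone in $\xi$ along the arc, so it is at least $\min\{\frac{1-x}{1-x_0},\frac{1+x}{1+x_0}\}\ge c$. This gives \eqref{Qlow}.
\end{proof}

Now let $w\in\W_M$ and suppose that $(\vp-r,\vp+r)$ is a gap with $L\ge22$. After a reflection and an arbitrarily small shortening, every gap satisfies our standing assumption $r<\vp\le\pi/2$. Let $\nu=\lceil1/r\rceil$ and define a polynomial $S$ of degree at most $2\nu-2$ by
\[
S(\cos\theta)=F(\theta-\vp)+F(\theta+\vp),\qquad F(t)=\Big(\frac{\sin(\nu t/2)}{\nu\sin(t/2)}\Big)^4 .
\]
Then $0\le S\le C(1+|t|/r)^{-4}$ on $[0,\pi]$, and $S\ge c$ for $|t|\le r/2$. Since $\sin\theta\le\vp+|t|$, we have $\int S\,dx\le C\vp r$. By H\"older's inequality,
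\begin{equation}\label{holder}
\int Sw\,dx\le C\|w\|_p(\vp r)^{1-1/p}.
\end{equation}

Take $m=n-2\nu$ in Lemma \ref{akh}. Then $\deg(QS)\le n-1$ and $2mr\ge L-11\ge L/2$. All zeros $x_k$ lie in $E$, where $Q^2S\le C$. Applying \eqref{gauss} twice, we get
\begin{equation}\label{quad}
\int Q^2S^2w\,dx=\sum_k\lambda_kQ(x_k)^2S(x_k)^2\le C\sum_k\lambda_kS(x_k)=C\int Sw\,dx .
\end{equation}
Let $T=\{\cos(\vp+t):|t|\le r/\sqrt L\}$, so that $|T|\ge c\vp r/\sqrt L$. By Lemmas \ref{green} and \ref{akh}, $Q^2S^2\ge c\exp(L+cLr^2/\vp^2)$ on $T$. Together with \eqref{quad} and \eqref{jensen}, this gives
\begin{equation}\label{main}
\exp\Big(L+\frac{cLr^2}{\vp^2}\Big)\le C\,D\,\Xi,\qquad D=\frac{\int Sw\,dx}{(\vp r)^{1-1/p}}\,\|\mathbf 1_T/w\|_q .
\end{equation}

By \eqref{holder}, $D\le CM$. Since $\vp>r\ge1/n$ and $L\le\pi n$, it follows that $L=O(\log n)$. We may assume $L\ge\frac\kappa2\log n$, since otherwise there is nothing to prove. If the gap lies in an admissible $I\subset(0,\pi)$, then \eqref{main} and \eqref{xilam} give
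\begin{equation}\label{upper}
L\le\Lambda_n(I)+\log D+C .
\end{equation}
For $I=[0,\pi]$, put $y=Lr^2/\vp^2$. Then $\Xi$ equals $y^{\kappa/2}$ times its value at $\vp=r\sqrt L$. As $y^{\kappa/2}e^{-cy}$ is bounded, \eqref{upper} holds in this case too. This proves the upper bound in Theorem \ref{thm1}.

\subsection{An Inequality of Remez Type}

Fix an integer $k\ge4$ and put
\[
J=\{\theta:|t|<r+1/n\},\qquad h(t)=\Big(1-\frac r{|t|}\Big)^2\Big(\frac r{|t|}\Big)^k .
\]

\begin{lemma}\label{remez}
Suppose that $L$ is larger than a constant depending on $k$, that $\vp\ge r\sqrt L$, and that $r^k\le e^{-L}$. If $f$ is a trigonometric polynomial of degree at most $2n$ and $|f|$ is even, then
\begin{equation}\label{rem}
\int_J|f(\theta)|\,e^{Lt^2/(4r^2)}\,d\theta\le C\,\frac{e^L}{\sqrt L}\int_{[0,\pi]\setminus J}|f(\theta)|\,h(t)\,d\theta .
\end{equation}
\end{lemma}

\begin{proof}
Let $R=r+2/n\le3r/2$ and $s=s_R$. In $\Omega_R$ define
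\[
\psi=5LR\Big(\frac1{s+R+2i\vp}+\frac1{s+R-2i\vp}\Big),\qquad
\Psi=\Big(\frac s{R+s}\Big)^4\Big(\frac R{R+s}\Big)^ke^{-\psi}.
\]
Note that $\re\psi\ge0$. On either side of the slits we have $|R+s(y)|=|y|$, so
\begin{equation}\label{psi1}
|\Psi(y)|\le(1-R^2/y^2)^2(R/|y|)^k\le Ch(y),\qquad|y|>R .
\end{equation}
If $|y+2\vp|\le R$, then $|s(y)|$ is within $2R$ of $2\vp$, and one of the two terms of $\psi$ has real part at least $L$. Thus
\begin{equation}\label{psi2}
|\Psi(y)|\le e^{-L},\qquad|y+2\vp|\le R .
\end{equation}
For $-R<t<R$ we have $0\le\psi(t)\le5LR^2/\vp^2\le C$, and so $\Psi(t)\ge c(1-|t|/R)^2$.

The function $f(\vp+z)e^{-2ns(z)}\Psi(z)$ is analytic in $\Omega_R$ and is $O(|z|^{-k})$ at infinity. Cauchy's formula gives, for $-R<t<R$,
\[
|f(\vp+t)|\le\frac{Ce^{2ns(t)}}{R(1-|t|/R)^3}\,X,\qquad X=\int_{|y|>R}|f(\vp+y)\Psi(y)|\,dy .
\]
Here $2ns(t)\le2nR-nt^2/R\le L+4-Lt^2/(3r^2)$. On $J$ we also have $1-|t|/R\ge1/L$. Treating $|t|\le r/2$ and $|t|>r/2$ separately, we see that the left side of \eqref{rem} is at most
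\begin{equation}\label{left}
Ce^L\big(L^{-1/2}+L^3e^{-L/48}\big)X\le Ce^LL^{-1/2}X .
\end{equation}

To estimate $X$, we fold the real line onto $[0,\pi]$. A point $\theta\in[0,\pi]$ comes from the points $y=\pm\theta+2\pi j-\vp$. Those with $j\ne0$ satisfy $|y|\ge\pi|j|/2$, so the sum of $|\Psi(y)|$ over them is at most $Cr^k$.

Suppose $\theta\in J$. Then $y=t$ does not occur in $X$, and $y=-\theta-\vp$ is covered by \eqref{psi2}. So the total is at most $Ce^{-L}$.

Suppose $\theta\notin J$. By \eqref{psi1}, the point $y=t$ contributes at most $Ch(t)$, and all other points together contribute at most $C(r/\max\{|t|,\vp\})^k$. This is also at most $Ch(t)$. Indeed, this is clear if $|t|\ge2r$, while otherwise $h(t)\ge cL^{-2}$ and $(r/\vp)^k\le L^{-2}$. Hence
\[
X\le C\int_{[0,\pi]\setminus J}|f|\,h\,d\theta+Ce^{-L}\int_J|f|\,d\theta .
\]
Insert this into \eqref{left}. For large $L$ the last term is absorbed by the left side of \eqref{rem}.
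\end{proof}

\subsection{Lower Bound}

We call a weight \emph{tame} if it lies between two positive constants.

\begin{proposition}\label{insert}
Let $w_0$ be tame, let $\ve>0$ and let $I$ be admissible. There is a constant $K$ such that for every sufficiently large $n$ there is a tame weight $w$ with
\begin{gather}
n\Delta_n(w,I)\ge\Lambda_n(I)-K,\label{ins1}\\
\|w-w_0\|_1\le\ve,\quad\|w\|_p\le(1+\ve)\|w_0\|_p,\quad\|1/w\|_q\le(1+\ve)\|1/w_0\|_q .\label{ins2}
\end{gather}
\end{proposition}

Taking $w_0=1$ and $(1+\ve)^2=M$ gives the lower bound in Theorem \ref{thm1}.

\begin{proof}
We shall choose a small $\delta\in(0,\frac12)$, then $K$, and then take $n$ large. The constants $c,C$ may depend on $w_0$ and $I$, but not on $\delta$ or $K$.

Let $L=\Lambda_n(I)-K$ and $r=L/2n$. If $I=[0,\pi]$, let $\vp=r\sqrt L$. Otherwise let $\vp$ be the midpoint of $I$, which we may assume is at most $\pi/2$. Fix an integer $k\ge4$ with $k>3\kappa$. For large $n$, Lemma \ref{remez} applies, $J\subset I$, and by \eqref{xilam},
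\begin{equation}\label{slack}
e^L\le Ce^{-K}\,\Xi .
\end{equation}
Put
\[
B=\delta(\vp r)^{-1/p},\qquad b=\delta^{-1}(\vp r/\sqrt L)^{1/q},
\]
except that $B=1$ if $p=\infty$ and $b=1$ if $q=\infty$. For large $n$ we have $b\le1\le B$. Define
\[
W=1+(B-1)(r/|t|)^k\ \text{ off }J,\qquad v=\min\{1,be^{Lt^2/(4r^2)}\}\ \text{ on }J .
\]

\emph{Step 1: removing the zero from the gap.} Let $\alpha=\cos(\vp+r)$ and $\beta=\cos(\vp-r)$. For $y\in[\alpha,\beta]$ define a weight $u_y$ by $u_y=0$ on $J$ and
\[
u_y=w_0W\chi_y\ \text{ off }J,\qquad\chi_y(x)=\frac{(x-y)(x-\beta)}{\max\{(x-\alpha)^2,(x-\beta)^2\}} .
\]
Off $J$ we have $\dist(x,[\alpha,\beta])\ge c\vp(|t|-r)$, while $\beta-\alpha\le2\vp r$. Therefore
\begin{equation}\label{chi}
\Big(1+\frac{Cr}{|t|-r}\Big)^{-2}\le\chi_y\le1,\qquad W\chi_y\ge cBh(t).
\end{equation}

The polynomial $P_n(x,u_\alpha)$ has at most one zero in $(\alpha,\beta)$. If it has none, let $y=\alpha$. Otherwise let $y$ be that zero. Since $\frac{x-\alpha}{x-y}u_y=u_\alpha$, the orthogonality relations show that
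\[
P_n(x,u_y)=\frac{x-\alpha}{x-y}\,P_n(x,u_\alpha).
\]
In both cases $P_n(x,u_y)$ has no zero in $(\alpha,\beta)$.

\emph{Step 2: filling the gap without changing the moments.} Let $P$ be a real polynomial of degree at most $2n-1$. Apply Lemma \ref{remez} to $f(\theta)=P(\cos\theta)\sin\theta$ and use \eqref{chi}. We get
\[
\Big|\int_{\cos J}Pw_0v\,dx\Big|\le C\,\frac{b\,e^L}{B\sqrt L}\int|P|\,u_y\,dx .
\]
By \eqref{slack} and \eqref{xi}, the factor in front of the last integral is at most $C\delta^{-2}e^{-K}$. Choose $K$ so that this is at most $\delta$. By the Hahn--Banach theorem in $L^1(u_y\,dx)$, there is a real function $\phi$ with $|\phi|\le\delta$ such that
\[
\int_{\cos J}Pw_0v\,dx=\int P\phi\,u_y\,dx\qquad\text{if }\deg P\le2n-1 .
\]
Define $w=w_0v$ on $J$ and $w=(1-\phi)u_y$ off $J$. This weight is tame, and its moments up to order $2n-1$ are those of $u_y$. Hence $P_n(x,w)=P_n(x,u_y)$, which proves \eqref{ins1}.

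\emph{Step 3: the norms.} Let $\rho=v$ on $J$ and $\rho=W\chi_y$ off $J$. Then $w/(w_0\rho)$ lies between $1-\delta$ and $1+\delta$. We claim that for large $n$,
\begin{equation}\label{rho}
\|(\rho-1)_+\|_p\le C\delta,\qquad\|(1/\rho-1)_+\|_q\le C\delta,\qquad\|\rho-1\|_1\le C\delta .
\end{equation}
The function $(\rho-1)_+$ vanishes on $J$ and is at most $(B-1)(r/|t|)^k$ elsewhere. So it is zero if $p=\infty$, and otherwise its norm is at most $CB(\vp r)^{1/p}=C\delta$. Next, \eqref{chi} shows that
\[
\rho\ge1-C/L\ \text{ if }|t|\ge rL,\qquad\rho\ge cBL^{-k-2}\ \text{ if }r+1/n\le|t|\le rL .
\]
Since $rL=O(n^{-1}\log^2n)$, the third estimate in \eqref{rho} follows from the first.

It remains to prove the second estimate. The region $|t|\ge rL$ contributes $O(1/L)$. If $q=\infty$, then $v=1$ and $B$ exceeds a positive power of $n$, so $\rho\ge1$ for $|t|\le rL$. If $q<\infty$, the region $r+1/n\le|t|\le rL$ contributes $O(L^{k+2}(rL)^{1/q})=o(1)$. On $J$ we have $1/\rho-1\le b^{-1}e^{-Lt^2/(4r^2)}$, which contributes at most $Cb^{-1}(\vp r/\sqrt L)^{1/q}=C\delta$. This proves \eqref{rho}.

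Since $w_0$ is tame, \eqref{rho} implies \eqref{ins2} when $\delta$ is small enough. (For $q<1$, use the triangle inequality for $\|\cdot\|_q^q$.)
\end{proof}

\section{Proof of Theorem \ref{thm2}}

\subsection{Part (1)}

By \eqref{upper}, it suffices to show that for a fixed $w$ the quantity $D$ in \eqref{main} tends to $0$ as $r\to0$, uniformly in $\vp$. Both factors of $D$ are bounded. If $q<\infty$, the second factor tends to $0$ because $|T|\to0$. If $p<\infty$, write $w=w_1+w_2$ with $w_1$ bounded and $\|w_2\|_p\le\ve$. As in \eqref{holder}, the first factor is at most $C\|w_1\|_\infty(\vp r)^{1/p}+C\ve$. Since $\ve$ is arbitrary, it tends to $0$.

\subsection{Part (2)}

Let $I_1,I_2,\dots$ be a list of $[0,\pi]$ and the admissible intervals with rational endpoints, in which each of them appears infinitely often. Starting from $w_0=1$, we define tame weights $w_j$, increasing degrees $n_j$ and numbers $\delta_j>0$ by induction. Let
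\[
\ve_j=2^{-j}\min\{\tfrac12\log M,\delta_1,\dots,\delta_{j-1}\}.
\]
Apply Proposition \ref{insert} to $w_{j-1}$, $\ve_j$ and $I_j$, with a degree $n_j$ so large that $\eta_{n_j}>K$. Call the resulting weight $w_j$. By continuity, there is $\delta_j>0$ such that every weight $w$ with $\|w-w_j\|_1\le\delta_j$ satisfies
\begin{equation}\label{keep}
n_j\Delta_{n_j}(w,I_j)\ge\Lambda_{n_j}(I_j)-\eta_{n_j}.
\end{equation}

The weights $w_j$ converge in $L^1$ and almost everywhere to a function $w$ with $\|w-w_j\|_1\le\delta_j$ for all $j$. By Fatou's lemma, $\|w\|_p$ and $\|1/w\|_q$ are at most $\prod_j(1+\ve_j)\le\sqrt M$. So $w\in\W_M$, and \eqref{keep} holds for all $j$. Every admissible $I\subset(0,\pi)$ contains one with rational endpoints, and the proof is complete.

\section{Proof of Theorem \ref{thm3}}

We first construct a piece of weight which produces a gap for a whole range of degrees, whatever the rest of the weight may be.

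\begin{lemma}\label{cluster}
Fix $0<\ve<1/10$, and let $N$ be a sufficiently large real number. Suppose that
\[
N^{3\ve-1}\le\vp\le\pi/2,\qquad0<b\le1\le B,\qquad N^{10\ve}\le B/b\le N^{2\kappa}.
\]
Let $V=\{\theta:|\theta-\vp|\le2N^{2\ve-1}\}$. There is a function $v$ on $V$, with $b\le v\le B$, which has the following property. If $w=v$ on $V$, $\|w\|_1\le2$, $\|1/w\|_q\le2$ and
\begin{equation}\label{range}
N-3N^{1-\ve}\le n\le N-2N^{1-\ve},
\end{equation}
then
\begin{equation}\label{clgap}
N\Delta_n(w,V)\ge(1-\ve)\big(\log(B/b)-10\ve\log N\big).
\end{equation}
\end{lemma}

The proof occupies the next three subsections. In them, constants may depend on $\ve$, and $X\lesssim Y$ means $X\le C(\log N)^CY$. We use the notation
\[
z=N(\theta-\vp),\qquad\tau=N^{-\ve},
\]
so that $V$ becomes the interval $|z|\le2\tau^{-2}$.

\subsection{Placing the Masses}

The masses will sit at the zeros of an entire function built from a comb map, as in Marchenko--Ostrovskii \cite{mo}. For $\alpha>0$ and $\beta=\alpha+2$, let
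\[
\Theta(z)=\int_0^z\frac{\zeta^2-\gamma^2}{\sqrt{(\zeta^2-\alpha^2)(\zeta^2-\beta^2)}}\,d\zeta,\qquad\im z\ge0 .
\]
Here the root behaves like $\zeta^2$ at infinity, and $\gamma\in(\alpha,\beta)$ is chosen so that $\Theta(\alpha)=\Theta(\beta)$. This is the Schwarz--Christoffel map onto the upper half-plane with two vertical slits, which are the images of $\pm[\alpha,\beta]$. It satisfies $\Theta(z)=z+o(1)$ at infinity. Let $H$ be the height of the slits. As $\alpha\to\infty$, we have $|\Theta'(x)|=(1+o(1))|x-\gamma|/\sqrt{(x-\alpha)(\beta-x)}$ uniformly on $(\alpha,\beta)$, so $\gamma-\alpha\to1$ and $H\to1$. Fix $\alpha$ so that $1/H\ge1-\ve$.

Let $a$ be the largest number such that $a\Theta(\alpha)\in\pi\Z$ and
\begin{equation}\label{adef}
b\,e^{2aH}\le B\tau^9 .
\end{equation}
Then $a$ is comparable to $\log N$, and $2a$ is at least the right side of \eqref{clgap} for large $N$. So it suffices to show that one of the two intervals $\pm(a\alpha,a\beta)$ corresponds to a gap. Let $\Sigma$ be the complement of these intervals in $\R$.

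The function $\Pi(z)=\cos(a\Theta(z/a))$ is real on $\R$, so it extends to an entire function of exponential type $1$. We have $|\Theta'|\ge c$ on $\Sigma/a$ and $|\Theta(z)-\Theta(z')|\le C(|z-z'|^{1/2}+|z-z'|)$. This gives the following properties.
\begin{itemize}
\item $|\Pi|\le e^{aH}$ on $\R$, and $|\Pi(z)|\le C$ for complex $z$ with $\dist(z,\Sigma)\le2/a$.
\item The zeros $z_j$ of $\Pi$ lie in $\Sigma$, and $|\Pi'(z_j)|\ge c$. They are at distance at least $c/a$ from each other and from the endpoints of $\Sigma$.
\end{itemize}
Let $\Pi_j(z)=\Pi(z)/(\Pi'(z_j)(z-z_j))$. Using the maximum principle near $z_j$, we get
\begin{equation}\label{pij}
|\Pi_j(z)|\lesssim1\ \text{ if }\dist(z,\Sigma)\le1/a,\qquad|\Pi_j|\lesssim e^{aH}\ \text{ on }\R .
\end{equation}

We call $z_j$ \emph{inner} if $|z_j|<a\alpha$, and \emph{outer} otherwise. Let $m$ be the number of inner zeros, and let $Y_j=[z_j-\tau^3,z_j+\tau^3]$. Define
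\[
v=\begin{cases}B&\text{on }Y_j\text{, if }z_j\text{ is inner},\\
B\tau^2&\text{on }Y_j\text{, if }z_j\text{ is outer and }|z_j|\le\tau^{-2},\\
b&\text{on the rest of }V.\end{cases}
\]

Now let $w$ and $n$ be as in the lemma. On the whole real $z$-axis, put
\[
d\mu=w(\cos\theta)\frac{|\sin\theta|}{\sin\vp}\,dz,\qquad P(z)=P_n(\cos\theta,w).
\]
On $V$ the density of $\mu$ is between $v/2$ and $2v$. By the bounds on $w$ and \eqref{jensen}, there is a constant $C_1$ such that
\begin{equation}\label{crude}
N^{-C_1}\le\mu(Y)\le N^{C_1}\qquad\text{for every interval $Y$ with }\tau^3\le|Y|\le1 .
\end{equation}

Suppose $F$ is entire of exponential type at most $2n/N$, and $F(x)=O(x^{-2})$ on $\R$. Its Fourier transform is continuous and vanishes outside $(-2n/N,2n/N)$. Hence $\sum_\pm\sum_{l\in\Z}F(N(\pm\theta+2\pi l-\vp))$ is an even trigonometric polynomial of degree at most $2n-1$. By \eqref{gauss},
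\begin{equation}\label{gauss2}
\int F\,d\mu=\sum_{P(y)=0}\lambda_yF(y),
\end{equation}
with numbers $\lambda_y>0$ that do not depend on $F$.

Finally, let $k$ be a large fixed integer, depending on $\ve$, $\kappa$ and $C_1$, and put
\[
\sigma(z)=\Big(\frac{\sin(\tau z/k)}{\tau z/k}\Big)^k .
\]
This function has type $\tau$, and $|\sigma(z)|\le C(1+\tau|z|)^{-k}$ for $|\im z|\le1$. The separation of the zeros gives $\sum_j(1+\tau|z_j-z|)^{-2}\lesssim\tau^{-1}$ for all $z$.

\subsection{Each Inner Mass Attracts a Zero}\label{attract}

Fix an inner zero $z_j$ and let
\[
f(z)=\Pi_j(z^*)\,\sigma(z-z_j),\qquad z^*=z_j+(1-5\tau)(z-z_j).
\]
The type of $f$ is at most $1-4\tau\le n/N$. By \eqref{pij} and Cauchy's estimate, $f\ge1/2$ on $Y_j$. So $\int f^2d\mu\ge cB\tau^3$.

We also have $|(z-z_j)f(z)|\le C|\Pi(z^*)\sigma(z-z_j)|$. If $z\in Y_i$ with $z_i$ inner, then $|z^*-z_i|\lesssim\tau$, so $|\Pi(z^*)|\lesssim\tau$. If $z$ is real and $|z|\ge a\beta$, then $\dist(z^*,\Sigma)\le1/a$, so $|\Pi(z^*)|\le C$. Consider in turn the inner $Y_i$, the outer $Y_i$ with $|z_i|\le\tau^{-2}$, the rest of $V$, and the complement of $V$. Using \eqref{adef} and \eqref{crude}, we get
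\[
\int(z-z_j)^2f^2d\mu\lesssim B\tau^5+B\tau^4+b\,e^{2aH}\tau^{-1}+N^{C_1}\tau^{2k-2}\lesssim B\tau^4 .
\]
Formula \eqref{gauss2} applies to both $f^2$ and $(z-z_j)^2f^2$. Therefore $P$ has a zero $y$ with $(y-z_j)^2\lesssim\tau$. This distance is $o(1/a)$. It follows that $P$ has at least $m$ distinct zeros in $(-a\alpha,a\alpha)$.

\subsection{There Is at Most One More Zero}

We claim that $P$ has at most $m+1$ zeros in $U=[-a\beta,a\beta]$. Suppose instead that $y_1,\dots,y_{m+2}\in U$ are distinct zeros, and put
\[
f(z)=P(z)\prod_{z_j\text{ inner}}(z-z_j)\prod_{i=1}^{m+2}(z-y_i)^{-1}.
\]
This is a nonzero real entire function of type at most $n/N\le1-2\tau$, and $f(x)=O(x^{-2})$ on $\R$. It vanishes at the inner $z_j$ and at all zeros of $P$ outside $U$. By \eqref{gauss2} applied to $(z^2-a^2\beta^2)f^2$,
\begin{equation}\label{sign}
\int_{\R\setminus U}(z^2-a^2\beta^2)f^2\,d\mu\le a^2\beta^2\int_Uf^2\,d\mu .
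\end{equation}

On the circles $|\zeta|=\pi l$, with $l$ a large integer, we have $|\Pi(\zeta)|\ge ce^{|\im\zeta|}$. Integrating $f(\zeta)\sigma(\zeta-z)/(\Pi(\zeta)(\zeta-z))$ over these circles gives the interpolation formula
\begin{equation}\label{interp}
f(z)=\sum_jf(z_j)\,\sigma(z_j-z)\,\Pi_j(z).
\end{equation}
Let $A=\max_j|f(z_j)|(1+\tau|z_j|)^{2-k}$. Then $A>0$ by \eqref{interp}, and the maximum is attained at an outer zero $z_i$. From \eqref{interp} and \eqref{pij} we obtain
\begin{align*}
|f(z)|&\lesssim A\tau^{-1}e^{aH}&&\text{if }z\in U,\\
|f(z)|&\lesssim A\tau^{-1}(1+\tau|z|)^{k-2}&&\text{if }\dist(z,\Sigma)\le1/a .
\end{align*}
The second bound and Cauchy's estimate give, for every $j$,
\begin{equation}\label{osc}
|f(z)-f(z_j)|\lesssim A\tau^2(1+\tau|z_j|)^{k-2},\qquad z\in Y_j .
\end{equation}
Since $f$ vanishes at the inner zeros, \eqref{adef} shows that the right side of \eqref{sign} is
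\[
\lesssim A^2\big(B\tau^7+b\,\tau^{-2}e^{2aH}\big)\lesssim A^2B\tau^7 .
\]

On $Y_i$ we have $z^2-a^2\beta^2\ge c$, and $|f|\ge\frac12A(1+\tau|z_i|)^{k-2}$ by \eqref{osc}. If $|z_i|\le\tau^{-2}$, then $\mu(Y_i)\ge B\tau^5$, so the left side of \eqref{sign} is at least $cA^2B\tau^5$. If $|z_i|>\tau^{-2}$, then by \eqref{crude} the left side is at least $cA^2\tau^{4-2k}N^{-C_1}$. This exceeds $A^2B$, because $B\le N^{2\kappa}$ and $k$ is large. In both cases \eqref{sign} fails for large $N$, and the claim follows.

By Section \ref{attract}, at least $m$ of the zeros of $P$ in $U$ lie in $(-a\alpha,a\alpha)$. So the two intervals $\pm(a\alpha,a\beta)$ together contain at most one zero, and one of them contains none. This proves Lemma \ref{cluster}.

\subsection{Assembling the Weight}

If $I=[0,\pi]$, put $d=2$ and $\vp_*=0$. Otherwise put $d=1$ and let $\vp_*$ be the left endpoint of $I$; after a reflection we may assume $\vp_*<\pi/2$. By Theorem \ref{thm1}, it suffices to find $w\in\W_M$ with $\liminf n\Delta_n(w,I)/\log n\ge d\kappa$.

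Choose $\frac1{10}>\ve_1>\ve_2>\dots$ tending to $0$, with $\kappa(d-8\ve_1)\ge10\ve_1$. Let $X_1<X_2<\dots$ increase rapidly. At stage $i$ put $\ve=\ve_i$, $N_1=X_i$ and $N_{j+1}=N_j+\frac12N_j^{1-\ve}$, stopping at the first $N_j\ge2X_{i+1}$. For each of these numbers $N$, take the interval $V$ and the function $v$ given by Lemma \ref{cluster} with
\[
\vp=\vp_*+N^{4\ve-1},\qquad B=N^{(d-8\ve)/p},\qquad b=N^{-(d-8\ve)/q}.
\]

Within one stage, consecutive centers are at least $cN^{3\ve-1}$ apart, while $V$ has length $4N^{2\ve-1}$. The intervals of stage $i$ are at distance at least $cX_{i+1}^{4\ve_i-1}$ from $\vp_*$, and those of stage $i+1$ are within $2X_{i+1}^{4\ve_{i+1}-1}$ of it. So, if the $X_i$ grow fast enough, all the intervals $V$ are disjoint and lie in $I$. Let $w=v$ on each of them and $w=1$ elsewhere.

If $p=\infty$ then $w\le1$, and if $q=\infty$ then $w\ge1$. For finite exponents, note that $|\cos V|\le CN^{6\ve-d}$. Hence each $V$ contributes at most $CN^{-2\ve}$ to $\int w^p\,dx$ and to $\int w^{-q}\,dx$. The sum over stage $i$ is at most $C(\ve_i)X_i^{-\ve_i}$. By taking the $X_i$ large, we can therefore make $\|w\|_p$ and $\|1/w\|_q$ at most $\min\{2,\sqrt M\}$, and also ensure that $X_i^{-\ve_i}\to0$. Then $w\in\W_M$, and Lemma \ref{cluster} applies to every $V$.

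The ranges \eqref{range} at stage $i$ overlap and cover $X_i\le n\le X_{i+1}$. For these $n$, \eqref{clgap} gives
\[
\frac{n\Delta_n(w,I)}{\log n}\ge(1-3X_i^{-\ve_i})(1-\ve_i)\big(\kappa(d-8\ve_i)-10\ve_i\big).
\]
The right side tends to $d\kappa$ as $i\to\infty$, which proves Theorem \ref{thm3}.

\end{document}
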